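\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\gt}{{\widetilde{\mathfrak g}}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\hR}{{\mathfrak h}^*_{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\Ce}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\wt}{\widetilde}
\newcommand{\ts}{{\tilde s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Stability conditions for Slodowy slices]{Stability conditions for Slodowy slices via the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
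Let $X$ be the Springer resolution of a Slodowy slice. Anno, Bezrukavnikov and Mirkovi\'c proved that the $t$-structures attached to alcoves belong to one connected family of Bridgeland stability conditions on $X$, equivariant under the affine braid group. This note gives a simpler proof of their theorem. Positivity of the central charge is deduced from the minimum principle for harmonic functions. The family is then glued from translates of two open charts, with no analysis of objects crossing a wall.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the main result of \cite{ABM}, recalled below as Theorem \ref{thm1}. That result gives a continuous map from a covering of a domain in the dual Cartan algebra to the space of stability conditions on the resolution of a Slodowy slice. Two things have to be checked: that the proposed central charge is positive on the proposed heart, and that the stability conditions coming from adjacent alcoves fit together.

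In \cite{ABM} both are derived from modular representation theory. Positivity is obtained by matching the irreducible objects with those in characteristic $p\gg 0$, where values of the central charge become dimensions of Lie algebra modules \cite{BMR}. Singular localization and translation functors \cite{BMR2} are then used to find which central charges vanish on a wall, and to describe the image of each irreducible object under a generator of the braid group. Continuity is deduced from this description, a bound on the order of vanishing, Bridgeland's deformation theorem and openness of stability, along the lines of the Kleinian case \cite{Br}. The same scheme is followed in \cite{N} for subquotients of category $\OO$.

We replace these steps by two elementary arguments. First, the central charges of objects of the heart form a set of harmonic polynomials which is preserved by symmetrization in each wall of the alcove. A suitable extremal polynomial is therefore symmetric about its minimum point on the closed alcove, so it has a local minimum and is constant. This gives positivity. Second, the real and imaginary parts of the central charge are, up to sign, the same polynomial evaluated at two independent points. Positivity can be applied to either of them. This yields two open families of stability conditions, and the second one already extends across the walls. They agree on overlaps just because a generator of the braid group has cohomological amplitude at most one.

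Our inputs are the braid group action of \cite{BR} and the $t$-structure of \cite{BM}, without which the theorem cannot be stated. The existence proof in \cite{BM} uses positive characteristic, but we only need the basic properties over $\Ce$ listed in section \ref{action}. Several ingredients of the argument are borrowed. Harmonicity of the central charge was observed in \cite{ABM}, where it serves to turn a weak inequality into a strict one. The use of exact reflection functors to detect nonzero objects comes from \cite[\S\S 2.3, 2.4]{BM}. The criterion for two stability conditions to coincide, Lemma \ref{stab}(b), is due to Collins and Polishchuk \cite{CP}. We include proofs of all three.

\section{Stability conditions for resolutions of Slodowy slices}

Let $\g$ be a complex simple Lie algebra with flag variety $\BB$, and let $\gt\to\g$ be the Grothendieck--Springer map, so that $T^*\BB\subset \gt$. Fix a nilpotent element $e\in \g$. Let $X\subset T^*\BB$ be the preimage of the Slodowy slice at $e$, and $\BB_e\subset X$ the preimage of $e$. The category of interest is $\CC=D^b(Coh_{\BB_e}(X))$, where the subscript indicates set-theoretic support. We also use $\DD=D^b(Coh_{\BB_e}(\gt))$ and the direct image $i_*:\CC\to \DD$ under the closed embedding $i:X\to\gt$. We view $\CC$ and $\DD$ as full subcategories in $D^b(Coh(X))$ and $D^b(Coh(\gt))$.

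Let $\h$ be the Cartan algebra, $Q\subset \h^*$ the root lattice and $\hR$ its real span, with a Euclidean metric invariant under the Weyl group $W$. Set $W_{aff}=W\ltimes Q$. The affine coroot hyperplanes cut $\hR$ into open alcoves, which $W_{aff}$ permutes simply transitively. Let $A_0$ be the fundamental alcove. The letter $s$ always denotes the reflection in one of its walls, and $F_s$ is the corresponding open face of codimension one.

As in \cite{ABM}, we use the coordinates
$$\h^*\cong \hR\times\hR,\qquad x+\ii y\mapsto (\la,\mu)=(x,x+y).$$
In these coordinates $W_{aff}$ acts diagonally and real points form the diagonal. The complement $\h^*_{reg}$ to the complexified hyperplanes consists of the pairs $(\la,\mu)$ such that no affine coroot hyperplane contains both $\la$ and $\mu$.

\subsection{The braid group action and the $t$-structures}\label{action}
Let $\pi:\wt{\h^*_{reg}}\to \h^*_{reg}$ be the universal covering, and fix a lifting $\wt A_0$ of $A_0$. The affine braid group $B_{aff}$ is the group of deck transformations of $\wt{\h^*_{reg}}$ over $\h^*_{reg}/W_{aff}$. It has standard generators $\ts$, and imposing the relations $\ts^2=1$ gives the projection $B_{aff}\to W_{aff}$, $b\mapsto \bar b$. We follow the convention of \cite[\S 4.2]{ABM} that $\ts$ is the clockwise half-turn around the wall. Thus for $a\in A_0$ the counterclockwise path
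\begin{equation}\label{path}
(a,a)\longrightarrow (sa,a)\longrightarrow (sa,sa),
\end{equation}
made of two segments, lifts to a path from $\wt A_0$ to $\ts^{-1}\wt A_0$.

We need the following facts from \cite{BR}, \cite{BM}. Functors are derived.

\smallskip

(A) {\em The action} \cite[\S 1]{BR}, \cite[\S\S 1.1, 1.3]{BM}. The group $B_{aff}$ acts on $\CC$ and $\DD$, and $i_*$ commutes with the action. The translation by $\nu\in Q$ has a lift to $B_{aff}$ acting by $M\mapsto M\otimes \OO(-\nu)$.\footnote{Signs vary in the literature. This is the labeling of line bundles for which the central charge of \cite{ABM} is equivariant. It will not matter which Weyl chamber is the ample one.} For $s\in W$ the generator $\ts$ acts on $\DD$ by $q_{2*}q_1^*$. Here $q_1,q_2:\Gamma_s\to\gt$ are the projections from the closure of the graph of the birational action of $s$ on $\gt$. The variety $\Gamma_s$ is smooth, and $q_1,q_2$ are proper and birational.

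\smallskip

(B) {\em Reflection functors} \cite[\S 2.3]{BM}, see also \cite[\S 5.3, Lemma 6.1.2]{Ri}. For each $s$ there is a functor $R_s:\DD\to\DD$ with exact triangles
\begin{equation}\label{tri}
M\to R_sM\to \ts M,\qquad\qquad \ts^{-1}M\to R_sM\to M.
\end{equation}
(For $s\in W$ the kernel of $R_s$ is the structure sheaf of the union of $\Gamma_s$ and the diagonal, and the triangles come from restriction to the two components. The remaining generator is conjugate to one of these in the extended affine braid group, which also acts on $\DD$.)

\smallskip

(C) {\em The exotic $t$-structure} \cite[\S\S 1.4, 1.5]{BM}. This $t$-structure on $D^b(Coh(\gt))$ is characterized by two properties: $R\Gamma$ is exact, and each $\ts$ is right exact. There is a vector bundle $\TT$ on $\gt$ such that $R\Hom(\TT,-)$ is an equivalence with the bounded derived category of finitely generated right $\End(\TT)$-modules, taking the exotic $t$-structure to the standard one. The bundle $i^*\TT$ defines the exotic $t$-structure for $X$ in the same way.

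\smallskip

These $t$-structures restrict to $\CC$ and $\DD$. We write $\tau_{A_0}$ for the one on $\CC$, and denote the hearts by $\A\subset \CC$ and $\A_\DD\subset\DD$. Each heart is the category of finitely generated modules supported at $e$ over a finite $\OO(\g)$-algebra. So it has finite length and finitely many irreducible objects. By adjunction $i_*$ is $t$-exact, and it kills no nonzero object.

Any alcove $A$ can be joined to $A_0$ by a path whose interior points have strictly dominant imaginary part. Such a path is unique up to homotopy, so it determines a lifting $\wt A=b_A\wt A_0$ of $A$, with $b_A\in B_{aff}$. The $t$-structure attached to $A$ is $\tau_A=b_A(\tau_{A_0})$, see \cite[\S 2.1]{ABM}.

\subsection{The central charge}
Identify $H^*(\BB,\Ce)$ with $K^0(\BB)\otimes\Ce$ by the Chern character, so that $[\OO(\nu)]=\exp(\nu)$ for a weight $\nu\in\h^*=H^2(\BB,\Ce)$. A vector bundle on $\BB$ pairs with an object $M$ of $\CC$ or $\DD$: pull the bundle back, tensor with $M$ and take the Euler characteristic $\chi$. Put
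$$d_M(\la)=\langle \exp(\la),[M]\rangle,\qquad \la\in\hR.$$
This is a real polynomial of degree at most $\dim\BB$. We have $d_M(\nu)=\chi(M\otimes\OO(\nu))$ for $\nu\in Q$, and $d_{i_*M}=d_M$. The quasi-exponential map $E:\h^*\to K^0(\CC)^*=\Hom(K^0(\CC),\Ce)$ of \cite{ABM} is $E(\la,\mu)=\exp(\la)+\ii\exp(\mu)$, that is,
$$\langle E(\la,\mu),[M]\rangle=d_M(\la)+\ii\, d_M(\mu).$$

\begin{Lem}\label{dM}
Let $M$ be an object of $\CC$ or $\DD$.

a) The polynomial $d_M$ is annihilated by the Laplace operator.

b) For $b\in B_{aff}$ we have $d_{bM}(\la)=d_M(\bar b^{-1}\la)$. In particular, $E$ is equivariant.
\end{Lem}

\begin{proof}
a) The Laplacian of $\la\mapsto\exp(\la)$ is $(\sum_j v_j^2)\exp(\la)$, where $(v_j)$ is an orthonormal basis of $\hR$. The element $\sum_j v_j^2$ is a $W$-invariant of positive degree, so it vanishes in $H^*(\BB,\Ce)$.

b) We may assume that $M\in\DD$. By \eqref{tri}, $[\ts M]=[R_sM]-[M]=[\ts^{-1}M]$, so the action on $K^0(\DD)$ factors through $W_{aff}$. The functional $\chi$ is $W$-invariant, because $q_{1*}\OO_{\Gamma_s}=\OO_\gt$. Any $w\in W_{aff}$ is an element of $W$ followed by the translation by $w(0)$, hence $\chi(w^{-1}[M])=d_M(w(0))$. Therefore
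$$d_{bM}(w(0))=\chi(w^{-1}\bar b[M])=d_M(\bar b^{-1}w(0)).$$
The points $w(0)$ form the Zariski dense set $Q$.
\end{proof}

\subsection{The main result}
Let $V^{reg}\subset \h^*_{reg}$ be the set of pairs $(\la,\mu)$ such that either $\la$ lies in an alcove, or $\mu$ lies in an alcove and $\la$ lies in an open codimension one face of that alcove. Set $\wt{V^{reg}}=\pi^{-1}(V^{reg})$.

Let $Stab(\CC)$ be the space of locally finite stability conditions $(Z,\PP)$ on $\CC$, where $Z$ is the central charge and $\PP$ is the slicing \cite{Br1}. The underlying $t$-structure has heart $\PP(0,1]$, and together with $Z$ it determines the stability condition.

\begin{Thm}[{\cite[Theorem 1]{ABM}}]\label{thm1}
There is a continuous $B_{aff}$-equivariant map $\iota:\wt{V^{reg}}\to Stab(\CC)$ with the following properties.
\begin{enumerate}
\item For every $z$, the central charge of $\iota(z)$ is $\ii E(\pi(z))$.
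\item For every alcove $A$ and every $z\in\wt A$, the $t$-structure of $\iota(z)$ is $\tau_A$.
\end{enumerate}
It is the only continuous map which satisfies (1), and satisfies (2) for at least one pair $A$, $z$.
\end{Thm}

\begin{proof}
Consider two continuous maps satisfying (1). The distance between their slicings is a continuous function $\wt{V^{reg}}\to[0,\infty]$. It takes no value in $(0,1)$, since stability conditions with the same central charge at distance less than $1$ are equal \cite[Lemma 6.4]{Br1}. So the set where the maps agree is open and closed. It contains any point where both satisfy (2). Thus it remains to construct $\iota$ and to see that $\wt{V^{reg}}$ is connected. Both are done in section \ref{end}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Positivity}

\begin{Prop}\label{pos}
If $M$ is a nonzero object of $\A$, then $d_M>0$ on $A_0$.
\end{Prop}

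We deduce this from a statement about polynomials. For a function $f$ on $\hR$ put $p_sf=\frac12(f+f\circ s)$.

\begin{Lem}\label{min}
Let $K$ be a nonempty set of real harmonic polynomials of bounded degree on $\hR$, preserved by all the operators $p_s$. If $0\le f(0)\le 1$ for all $f\in K$, then every $f\in K$ is nonnegative on $\bar A_0$.
\end{Lem}

\begin{proof}
Let $c(\la)=\sup_{f\in K}|f(\la)|$. The identity $f\circ s=2p_sf-f$ gives $c(s\la)\le 3c(\la)$. So $c$ is finite on the Zariski dense set $W_{aff}(0)=Q$, and $K$ is bounded. Passing to the closure, we may assume that $K$ is compact.

Let $m$ be the minimum of $f(\la)$ over $(f,\la)\in K\times\bar A_0$, and let $\la_0\in \bar A_0$ be a point where it is attained. Among the $f\in K$ with $f(\la_0)=m$, choose one with the least $L^2$ norm on the unit ball centered at $\la_0$. If $s$ fixes $\la_0$, then $p_s$ is an orthogonal projector for this norm and preserves the value at $\la_0$. Hence $p_sf=f$.

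Such reflections $s$ generate the stabilizer of $\la_0$ in $W_{aff}$, so $f$ is invariant under the stabilizer. The images of $\bar A_0$ under the stabilizer cover a neighborhood of $\la_0$. Thus the harmonic polynomial $f$ has a local minimum at $\la_0$. It is therefore constant, and $m=f(0)\ge 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
Passing to composition factors of $i_*M$, it is enough to show that $d_L>0$ on $A_0$ for an irreducible $L\in\A_\DD$.

Since $\ts$ is right exact, its right adjoint $\ts^{-1}$ is left exact. The two triangles \eqref{tri} then show that $R_s$ preserves $\A_\DD$. Also, $d_{R_sN}=2p_sd_N$ by Lemma \ref{dM}(b). As $R\Gamma$ is exact, for any $N\in\A_\DD$ and any word $s_1,\dots,s_k$, $k\geq 0$, we get
\begin{equation}\label{dim}
(p_{s_1}\cdots p_{s_k}d_N)(0)=2^{-k}\dim R\Gamma(R_{s_1}\cdots R_{s_k}N)\ge 0 .
\end{equation}

Next, $L$ is a composition factor of a skyscraper sheaf $\OO_x$ for some $x\in\BB_e$. Indeed, $\OO_x$ lies in $\A_\DD$ and corresponds to the module $\TT_x^*$ dual to the fiber of $\TT$. By Wedderburn's theorem some $a\in \End(\TT)$ acts by $0$ on $\Hom(\TT,L)$ and by $1$ on the other irreducible modules supported at $e$. If $L$ occurred in no $\OO_x$, then $a$ would be invertible on every fiber of $\TT$ over $\BB_e$, hence on a neighborhood of the support of $L$. It would then act invertibly on $\Hom(\TT,L)\ne 0$, a contradiction.

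Since $d_{\OO_x}=1$, it follows that $1-d_L=d_{L'}$, where $L'\in\A_\DD$ is the direct sum of the remaining composition factors of $\OO_x$. Let $K$ be the set of all polynomials $p_{s_1}\cdots p_{s_k}d_L$, $k\ge0$. Applying \eqref{dim} to $L$ and to $L'$, we see that $0\le f(0)\le 1$ for $f\in K$. Lemma \ref{min} now gives $d_L\ge 0$ on $A_0$.

Suppose that $d_L$ vanishes at a point of $A_0$. By the minimum principle $d_L=0$, so by \eqref{dim} the functor $R\Gamma$ kills all the objects $R_{s_1}\cdots R_{s_k}L$. The triangulated subcategory they generate is $B_{aff}$-invariant by \eqref{tri}. Hence $R\Gamma(L\otimes\OO(\nu))=0$ for all $\nu\in Q$. Taking for $\OO(\nu)$ a high power of an ample bundle we get $L=0$, a contradiction.
\end{proof}

\subsection{Gluing, and the end of the proof}\label{end}
We recall two general facts about stability conditions. The first is standard, and the second is \cite[Proposition 4.2(a)]{CP}.

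\begin{Lem}\label{stab}
a) Let $\A$ be the heart of a bounded $t$-structure, of finite length and with finitely many irreducible objects. Every homomorphism $Z:K^0(\A)\to\Ce$ with $\operatorname{Im} Z>0$ on the irreducible objects is the central charge of a locally finite stability condition with heart $\A$. It depends continuously on $Z$.

b) If stability conditions $(Z,\PP_1)$ and $(Z,\PP_2)$ satisfy $\PP_1(0,1]\subset\PP_2(-1,2]$, then they are equal.
\end{Lem}

\begin{proof}
a) A stability function on a heart of finite length defines a stability condition \cite[Propositions 2.4, 5.3]{Br1}. Here the phases are bounded away from the integers. So for a short interval $I$ the category $\PP(I)$ lies in a shift of $\A$, which gives local finiteness. Further, $|Z(M)|\geq c\cdot \mathrm{length}(M)$ for $M\in \A$, with a constant $c>0$. Hence $Z'(M)/Z(M)\to 1$ as $Z'\to Z$, uniformly in nonzero $M\in\A$. Continuity follows, because the extreme Harder--Narasimhan phases of $M\in \A$ are the largest phase of a subobject and the smallest phase of a quotient.

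b) Passing to orthogonals gives $\PP_2(0,1]\subset\PP_1(-1,2]$. For $M\in\PP_1(0,1]$ take the triangle $M'\to M\to M''$ with $M'\in\PP_2(1,2]$ and $M''\in\PP_2(-1,1]$. Then $M'\in\PP_1(>0)$. Also $M'\in \PP_1(\le1)$, since this holds for $M$ and $M''[-1]$. So $M'$ lies in $\PP_1(0,1]\cap\PP_2(1,2]$, which is zero because the central charges agree. Dually, the part of $M$ in $\PP_2(-1,0]$ is zero. Thus $\PP_1(0,1]\subset\PP_2(0,1]$, and nested hearts of bounded $t$-structures coincide.
\end{proof}

We can now construct $\iota$. Consider two connected open subsets of $\h^*_{reg}$:
$$U=A_0\times\hR,\qquad\qquad U'=\Big(\bigcup_s\,(A_0\cup F_s\cup sA_0)\Big)\times A_0 .$$
The union of their $W_{aff}$-translates is $V^{reg}$. By Proposition \ref{pos} and Lemma \ref{stab}(a), each of them carries a continuous family in $Stab(\CC)$, as follows.

For $u=(\la,\mu)\in U$, the imaginary part of $\ii E(u)$ is $M\mapsto d_M(\la)$. So $\ii E(u)$ defines a stability condition $\sigma_u$ with heart $\A$.

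For $u=(\la,\mu)\in U'$, the imaginary part of $E(u)$ is $M\mapsto d_M(\mu)$. So $E(u)$ defines a stability condition with heart $\A$. Multiply its central charge by $\ii$ and add $\frac12$ to all phases. The result is a stability condition
$$\sigma'_u=(\ii E(u),\PP'_u),\qquad \PP'_u(\tfrac12,\tfrac32]=\A .$$

The sets $U$, $U'$ lie in the convex subsets $A_0\times \hR$, $\hR\times A_0$ of $\h^*_{reg}$, so they have unique liftings $\wt U$, $\wt U'$ containing $\wt A_0$. The sets $b\wt U$ and $b\wt U'$, $b\in B_{aff}$, form an open cover of $\wt{V^{reg}}$. Since $W_{aff}$ acts freely on alcoves, the sets $b\wt U$ are pairwise disjoint, and so are the sets $b\wt U'$. Define
$$\iota(bz)=b(\sigma_{\pi(z)})\quad\text{for } z\in\wt U,\qquad\qquad
\iota(bz)=b(\sigma'_{\pi(z)})\quad\text{for } z\in\wt U'.$$
Both formulas are continuous and equivariant, and both satisfy (1) by Lemma \ref{dM}(b). The first gives the $t$-structure $b(\tau_{A_0})$ on $b\wt A_0$ for every $b$, which implies (2). It remains to compare them on the overlaps, and by equivariance it suffices to consider $\wt U'\cap b\wt U$.

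Such an overlap lies over $A\times A_0$, where $A=A_0$ or $A=sA_0$ for some $s$. The part of $\wt U'$ over $A\times A_0$ is connected, so it is contained in a single translate of $\wt U$. For $A=A_0$ this translate is $\wt U$. For $A=sA_0$ it is $\ts^{-1}\wt U$, because the first segment of \eqref{path} lies in $U'$ and the second lies in $sU$. So the overlap is nonempty exactly when $b=1$ or $b=\ts^{-1}$.

In either case the objects of $b\A$ have $\tau_{A_0}$-cohomology only in degrees $0$ and $1$. For $b=\ts^{-1}$ this can be checked after applying $i_*$, where it follows from the second triangle in \eqref{tri}, as $R_s$ preserves $\A_\DD$. Hence for $u\in U'$ we have
$$b\A\subset \PP'_u(-\tfrac12,\tfrac32]\subset\PP'_u(-1,2].$$
At a point of the overlap lying over $u$, the first formula gives a stability condition with heart $b\A$, and the second gives $\sigma'_u$. Their central charges agree, so they are equal by Lemma \ref{stab}(b). Thus $\iota$ is well defined and continuous.

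Finally, the connected set $\wt U\cup\wt U'$ meets its translate by each $\ts^{-1}$, and these elements generate $B_{aff}$. So $\wt{V^{reg}}$ is connected, and Theorem \ref{thm1} is proved. \qed

\begin{thebibliography}{BMR2}

\bibitem[ABM]{ABM} R.~Anno, R.~Bezrukavnikov, I.~Mirkovi\'c, {\em Stability conditions for Slodowy slices and real variations of stability}, Mosc. Math. J. 15 (2015); arXiv:1108.1563.

\bibitem[BM]{BM} R.~Bezrukavnikov, I.~Mirkovi\'c, {\em Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013); arXiv:1001.2562.

\bibitem[BMR]{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c, D.~Rumynin, {\em Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008).

\bibitem[BMR2]{BMR2} R.~Bezrukavnikov, I.~Mirkovi\'c, D.~Rumynin, {\em Singular localization and intertwining functors for reductive Lie algebras in prime characteristic}, Nagoya Math. J. 184 (2006).

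\bibitem[BR]{BR} R.~Bezrukavnikov, S.~Riche, {\em Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012); arXiv:1101.3702.

\bibitem[Br1]{Br1} T.~Bridgeland, {\em Stability conditions on triangulated categories}, Ann. of Math. 166 (2007); arXiv:math/0212237.

\bibitem[Br2]{Br} T.~Bridgeland, {\em Stability conditions and Kleinian singularities}, Int. Math. Res. Not. (2009); arXiv:math/0508257.

\bibitem[CP]{CP} J.~Collins, A.~Polishchuk, {\em Gluing stability conditions}, Adv. Theor. Math. Phys. 14 (2010); arXiv:0902.0323.

\bibitem[N]{N} V.~Nandakumar, {\em Stability conditions for Gelfand--Kirillov subquotients of category $\OO$}, arXiv:1511.08487.

\bibitem[Ri]{Ri} S.~Riche, {\em Koszul duality and modular representations of semisimple Lie algebras}, Duke Math. J. 154 (2010); arXiv:0803.2076.

\end{thebibliography}

\end{document}
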